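\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\setlist[enumerate]{label=\textup{(\alph*)}}
\begin{document}
\title[The structure of right isoartinian rings]%
{A Wedderburn--Artin--Hopkins theorem\\ for right isoartinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is right isoartinian when the terms of each descending chain of right ideals are, from some point on, isomorphic. Facchini and Nazemian described the semiprime right noetherian rings with this property, and Nazemian and Yazdonov showed that the noetherian hypothesis is not automatic. We prove a structure theorem for all right isoartinian rings $R$. The prime radical of $R$ is nilpotent, and $R$ has finitely many minimal primes. There is an idempotent $e$ such that $R_R\cong R_R\oplus eR$, the corner $eRe$ is a finite product of principal right ideal domains, and $R/ReR$ is, modulo a nilpotent ideal, a finite product of matrix rings over such domains. We also characterize the von Neumann regular isoartinian rings, and show that the nilpotent layer can be present, with any index of nilpotence, even when $R$ is prime.
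\end{abstract}
\maketitle

\section{Introduction}
All rings have an identity, and ``module'' means unital right module. Facchini and Nazemian~\cite{FN} call a module $X$ \emph{isoartinian} if in every chain
\[
X_1\supseteq X_2\supseteq X_3\supseteq\cdots
\]
of submodules of $X$ all but finitely many terms are isomorphic to one another. A ring is \emph{right isoartinian} if it is isoartinian as a right module over itself. A nonzero module is \emph{isosimple} if it is isomorphic to each of its nonzero submodules. The theory is developed further in \cite{FN2,FN3}.

Two classical theorems describe a right artinian ring. Its radical is nilpotent (Hopkins~\cite{H}), and the factor ring modulo the radical is a finite product of matrix rings over division rings (Wedderburn--Artin). Analogues for isoartinian rings are known in two cases. A semiprime right noetherian ring is right isoartinian exactly when it is a finite product of matrix rings over principal right ideal domains \cite[Theorem~4.7]{FN}; see \cite{BDV} for related results. A commutative isoartinian ring has a nilpotent nilradical, and is a finite product of principal ideal domains modulo it; see \cite[Section~2]{DD} and the references there. The first case rests on Goldie's theorem, and the second on localization and on chain conditions for annihilators of elements.

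These tools are not available in general. Nazemian and Yazdonov~\cite{NY} recently constructed a prime isoartinian ring of infinite Goldie dimension, as an extension of the field $K((X))$ by a ring of finite rank operators. This leaves the questions of what a right isoartinian ring looks like in general, and of whether Hopkins' theorem holds for it. We show that Hopkins' theorem needs no extra hypothesis, and that a single layer of the kind found in \cite{NY} is all that has to be added to the classical picture.

\begin{theorem}\label{thm:main}
Let $R$ be a right isoartinian ring. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the prime radical of $R$ is nilpotent, and $R$ has only finitely many minimal prime ideals;
\item there is an idempotent $e\in R$, possibly zero, such that $eR$ is a finite direct sum of isosimple right ideals, $eRe$ is a finite direct product of principal right ideal domains, $R_R\cong R_R\oplus eR$, and a prime ideal $P$ contains $e$ if and only if $R/P$ is right noetherian;
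\item the ring $R/ReR$ is right isoartinian, its prime radical $M/ReR$ is nilpotent, and $R/M$ is a finite direct product of matrix rings over principal right ideal domains.
\end{enumerate}
\end{theorem}

Thus $M$ is the intersection of the primes $P$ for which $R/P$ is right noetherian. Part~(b) below is the form that the Hopkins--Levitzki theorem takes here.

\begin{corollary}\label{cor:main}
Let $R$ be a right isoartinian ring. Then:
\begin{enumerate}
\item every nil one-sided ideal of $R$ is nilpotent; in particular, if $R$ is left or right perfect, then $R$ is semiprimary;
\item $R$ is right noetherian if and only if $M$ is finitely generated as a right ideal;
\item $R$ satisfies the ascending chain condition on prime ideals.
\end{enumerate}
\end{corollary}

For von Neumann regular rings, a class containing the ring of \cite{NY}, we obtain necessary and sufficient conditions.

\begin{theorem}\label{thm:regular}
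The following are equivalent for a von Neumann regular ring $R$:
\begin{enumerate}
\item $R$ is right isoartinian;
\item $R$ is left isoartinian;
\item $R/\soc(R)$ is semisimple artinian, $R$ has finitely many minimal right ideals up to isomorphism, and $F\cong F\oplus U$ whenever a principal right ideal $F$ contains an infinite direct sum of copies of a minimal right ideal $U$.
\end{enumerate}
These conditions are Morita invariant.
\end{theorem}

Finally, the layer $M/ReR$ cannot be removed from Theorem~\ref{thm:main}, even for prime rings.

\begin{theorem}\label{thm:realize}
Let $K$ be an infinite field, and let $\Lambda\ne0$ be a finite-dimensional algebra over $K(X)$ whose simple modules are one-dimensional. There is a prime right isoartinian ring $R$ such that $eRe\cong K$ and $R/ReR\cong\Lambda$.
\end{theorem}

The idempotent $e$ is constructed in Section~\ref{sec:idem}. Sections~\ref{sec:min} and~\ref{sec:nil} treat the factor ring $R/ReR$, whose prime factor rings are right noetherian although its prime radical need not be finitely generated. Section~\ref{sec:socle} contains the converse results, and the proofs are assembled in Section~\ref{sec:main}.

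We write $r(\,\cdot\,)$ for right annihilators. For an ideal $J$ and a module $X$ we put $\ell_X(J)=\{x\in X:xJ=0\}$, and $\C(J)$ is the set of elements that are regular modulo $J$. We use the standard consequences of Goldie's theorem for a semiprime right noetherian ring $S$ \cite[Chapter~2]{MR}: a right ideal is essential if and only if it contains a regular element; $c$ is regular if and only if $r(c)=0$, if and only if $cS$ is essential; and the singular modules are the torsion modules.

\section{Isominimal and absolute submodules}\label{sec:prelim}

A member $A$ of a family of submodules is \emph{isominimal} in the family if every member contained in $A$ is isomorphic to $A$. The first two lemmas are known (see \cite{FN,DD,YZ}); we include the short proofs.

\begin{lemma}\label{lem:SB}
Let $X$ be an isoartinian module.
\begin{enumerate}
\item Every nonempty family of submodules of $X$ has an isominimal member.
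\item If $A\subseteq X$, and $A$ and a module $B$ embed in each other, then $A\cong B$. In particular, if $A\oplus Y$ embeds in $A$, then $A\cong A\oplus Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise there is a descending chain in which no two consecutive terms are isomorphic.

(b) We may assume $B\subseteq A$. If $f\colon A\to B$ is injective, consider the chain $A\supseteq B\supseteq f(A)\supseteq f(B)\supseteq f^2(A)\supseteq\cdots$.
\end{proof}

In particular, every nonzero isoartinian module has an isosimple submodule.

\begin{lemma}\label{lem:isosimple}
Let $U$ be an isosimple module.
\begin{enumerate}
\item $U$ is cyclic, noetherian and uniform, its nonzero endomorphisms are injective, and $r(U)$ is prime.
\item If $U^n$ is isoartinian, every submodule of $U^n$ is isomorphic to some $U^k$.
\item If $U$ is projective, then $\End(U)$ is a principal right ideal domain, and $\Hom(U',U)=0$ for every isosimple $U'\not\cong U$.
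\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every submodule is cyclic, so $U$ is noetherian and has a uniform submodule. A nonzero endomorphism $f$, followed by an isomorphism $f(U)\to U$, is surjective and hence injective. If $J,J'$ are ideals with $UJJ'=0\neq UJ$, then $UJ\cong U$ gives $UJ'=0$.

(b) Given $Y\subseteq U^n$, take a minimal set of coordinates, say $k$ of them, such that the corresponding projection is injective on $Y$. The image of $Y$ in $U^k$ meets each summand, so it contains a copy of $U^k$. Apply Lemma~\ref{lem:SB}(b).

(c) Let $J\neq0$ be a right ideal of $E=\End(U)$. Then $JU=f(U)$ for some $f\in E$. As $U$ is finitely generated and projective, $J=\Hom(U,JU)=fE$. The image of a nonzero map $U'\to U$ is isomorphic to $U$, hence is isomorphic to a direct summand of the uniform module $U'$; so $U'\cong U$.
\end{proof}

Factor modules of isoartinian modules need not be isoartinian. The next definition provides a supply of factor modules that are.

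\begin{definition}
A submodule $Z$ of $X$ is \emph{absolute} if every homomorphism from a submodule of $Z$ to $X$ has image in $Z$.
\end{definition}

For example, $\ell_X(J)$ is absolute for every ideal $J$. For an ideal $P$ of $R$, let $H(P)$ be the sum of all noetherian right ideals of $R$ annihilated by $P$. Every finitely generated submodule of $H(P)$ is noetherian, and $H(P)P=0$. So $H(P)$ is absolute in $R_R$. Considering left multiplications shows that absolute right ideals are two-sided.

\begin{lemma}\label{lem:absolute}
Let $Z$ be absolute in $X$.
\begin{enumerate}
\item Isomorphic submodules of $X$ have isomorphic images in $X/Z$. Hence $X/Z$ is isoartinian if $X$ is.
\item If $Z'/Z$ is absolute in $X/Z$, then $Z'$ is absolute in $X$. The union of a chain of absolute submodules is absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A\subseteq X$, every homomorphism $A\to X$ sends $A\cap Z$ into $Z$, and so induces a homomorphism $(A+Z)/Z\to X/Z$. This gives (a) and the first part of (b). The last assertion is immediate.
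\end{proof}

\begin{lemma}\label{lem:sub}
Let $R$ be right isoartinian with prime radical $N$, and let $X$ be any $R$-module.
\begin{enumerate}
\item If $X\ne0$, then $X$ has a nonzero noetherian submodule that is annihilated by a prime ideal.
\item If $\ell_X(N^k)=\ell_X(N^{k+1})$, then $XN^k=0$. In particular, $N^k=N^{k+1}$ implies $N^k=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $0\ne x\in X$, and let $Z$ be maximal among the absolute ideals with $xZ=0$. The ring $R/Z$ is nonzero and right isoartinian. Let $P/Z$ be the annihilator of one of its isosimple right ideals, and put $H/Z=H(P/Z)\neq0$. Since $H$ is absolute, $xh\neq0$ for some $h\in H$. The module $xhR$ is a homomorphic image of $(hR+Z)/Z$, so it is noetherian and annihilated by $P$.

(b) No nonzero element of $X/\ell_X(N^k)$ is annihilated by $N$. So this module is zero by (a).
\end{proof}

\section{The idempotent \texorpdfstring{$e$}{e}}\label{sec:idem}

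In this section $R$ is a right isoartinian ring. We first produce isosimple right ideals in prime factor rings.

\begin{lemma}\label{lem:U}
Let $P$ be a prime ideal of $R$.
\begin{enumerate}
\item If $H(P)\not\subseteq P$, there is an isosimple right ideal $U\subseteq H(P)$ with $U\cap P=0$.
\item If $P$ is a minimal prime, then $R/P$ has an isosimple right ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $U$ be isominimal among the right ideals contained in $H(P)$ and not in $P$. Then $U$ is cyclic, hence noetherian. Choose $u\in U$ with $uU\not\subseteq P$. Then $uU\cong U$, so left multiplication by $u$ is injective on $U$. It annihilates $U\cap P$, and so $U\cap P=0$. Thus every nonzero submodule of $U$ is isomorphic to $U$.

(b) After factoring out a maximal absolute ideal contained in $P$, we may assume that $P$ contains no nonzero absolute ideal. Let $P'$ be the annihilator of an isosimple right ideal. Then $H(P')\not\subseteq P$ and $H(P')P'=0$, so $P'\subseteq P$. Hence $P'=P$, and (a) applies.
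\end{proof}

\begin{lemma}\label{lem:prime}
Let $S$ be a prime ring with an isosimple right ideal $U$, and let $A$ be a right ideal of $S$.
\begin{enumerate}
\item If $v\in U$ and $vA\ne0$, there is $a\in A$ such that left multiplication by $va$ is injective on $U$. Hence $aU\cong U$ and $aU\cap r(v)=0$.
\item If $A$ is noetherian, there are $v_1,\dots,v_m\in U$ with $A\cap r(v_1,\dots,v_m)=0$. If not, then for each $n$ there are $v_1,\dots,v_n\in U$ and $a_1,\dots,a_n\in A$ such that the matrix $(v_ia_j)$ acts injectively on $U^n$.
\item If $S$ is right noetherian, every coset $x+SU$ contains a regular element.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $S$ is prime, $vaU\neq0$ for some $a\in A$. As $va\in U$, Lemma~\ref{lem:isosimple}(a) applies.

(b) Put $A_0=A$. If $A_{i-1}\neq0$, choose $v_i\in U$ with $v_iA_{i-1}\neq0$, choose $a_i\in A_{i-1}$ as in (a), and put $A_i=A_{i-1}\cap r(v_i)$. The matrix $(v_ia_j)$ is triangular with injective diagonal entries. If the process stops, $A$ embeds in some $U^m$ and is noetherian. If it does not, $A$ contains a copy of every $U^n$ and is not noetherian.

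(c) Suppose $r(x)\neq0$. Then $xS$ is not essential, so (a) gives $a\in S$, acting injectively on $U$, with $aU\cap xS=0$. Choose $v\in U$ with $v\,r(x)\ne0$. Then $r(x+av)=r(x)\cap r(v)$, which is not essential in $r(x)$ by (a). Now use induction on the Goldie dimension of $r(x)$.
\end{proof}

In the situation of Lemma~\ref{lem:U}(a) we identify $U$ with its image in $R/P$. For $v\in U$ and $w\in R$, the product $vw$ vanishes in $R$ if and only if it vanishes in $R/P$.

\begin{proposition}\label{prop:absorb}
Let $P$ be a prime ideal such that $H=H(P)\not\subseteq P$ and $R/P$ is not right noetherian. Let $U$ be as in Lemma~\textup{\ref{lem:U}(a)}. Then:
\begin{enumerate}
\item $R_R\cong R_R\oplus U$;
\item every noetherian right ideal of $R/P$ is isomorphic to some $U^k$ and is contained in $(H+P)/P$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: $U^n$ is isoartinian and cyclic for every $n$.} Lemma~\ref{lem:prime}(b), applied to $A=R/P$, gives maps $U^n\to R\to U^n$ with injective composite. So $U^n$ is isoartinian, and the image of the second map is isomorphic to $U^n$ by Lemma~\ref{lem:SB}(b).

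\emph{Step 2: if $\M\subseteq R\setminus P$ is multiplicatively closed and each element of $U$ is annihilated by an element of $\M$, then $gR\cong gR\oplus U$ for some $g\in\M$.} Let $gR$ be isominimal in $\{gR:g\in\M\}$. Choose $v\in U$ with $vg\ne0$, and $c\in\M$ with $vgc=0$. By Lemma~\ref{lem:prime}(a) there is $a\in gR$ with $aU\cong U$ and $aU\cap r(v)=0$. Then $gcR\oplus aU\subseteq gR$ and $gcR\cong gR$. Apply Lemma~\ref{lem:SB}(b).

\emph{Step 3: $UH=U$.} Suppose not. Since $U$ is cyclic, there is an ideal $Q\supseteq H$ maximal subject to $UQ\ne U$. By maximality $Q$ is prime and contains $P$. Let $J/Q$ be the sum of the noetherian right ideals of $R/Q$. This is a nonzero ideal by Lemma~\ref{lem:sub}(a), so $UJ=U$. Since $U$ is isosimple, $uR=uJ$ for every $u\in U$.

If $J\ne R$, put $\M=1+J$. This set satisfies the hypotheses of Step~2. If $J=R$, then $R/Q$ is right noetherian, and we put $\M=\C(Q)$. In this case $(U/UQ)^n$ is cyclic for all $n$, so $U/UQ$ is a torsion $R/Q$-module. So is $uR/uQ$ for each $u\in U$. Hence $u(c-q)=0$ for some $c\in\C(Q)$ and $q\in Q$, and Step~2 applies again.

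In both cases we obtain $G=gR\cong G\oplus U$, where the right annihilator of $g+Q$ in $R/Q$ is noetherian. (If $g=1+j$, this annihilator lies in $(jR+Q)/Q$.) Left multiplication by $g$ maps this annihilator onto $(G\cap Q)/GQ$, which is therefore noetherian. On the other hand, for each $n$ the module $G$ has a direct summand $Y\cong U^n$. We have $Y\subseteq H\subseteq Q$ and $Y\cap GQ=YQ$. So $(U/UQ)^n$ embeds in $(G\cap Q)/GQ$ for every $n$, a contradiction.

\emph{Step 4: conclusion.} Since $R/P$ is not right noetherian, $H+P\neq R$. By Step~3, $uR=uH$ for all $u\in U$. So Step~2 applies to $\M=1+H$, and gives $g=1-h$ with $h\in H$ and $gR\cong gR\oplus U$. Every $w\in r(g)$ satisfies $w=hw$. Hence $r(g)$ is noetherian, and $r(g)\cap P=0$. By Lemma~\ref{lem:prime}(b) there are $v_1,\dots,v_m\in U$ such that
\[
R\longrightarrow gR\oplus U^m\cong gR,\qquad w\longmapsto(gw,v_1w,\dots,v_mw),
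\]
is injective. Thus $R\cong gR$ by Lemma~\ref{lem:SB}(b), which proves (a). A noetherian right ideal $A$ of $R/P$ embeds in some $U^m$, so $A\cong U^k$ by Step~1 and Lemma~\ref{lem:isosimple}(b). Then $A=AH$ by Step~3, which proves (b).
\end{proof}

We now remove the hypothesis on $H(P)$. This amounts to lifting one-sided inverses modulo absolute ideals.

\begin{proposition}\label{prop:lift}
If $Q$ is a prime ideal and $R/Q$ is not right noetherian, then there are $x,y\in R$ with $yx=1$ and $1-xy\notin Q$.
\end{proposition}
\begin{proof}
Suppose not. By Zorn's lemma there is an absolute ideal $Z\subseteq Q$ maximal with the property that $1-yx\in Z$ implies $1-xy\in Q$. Replace $R$ by $R/Z$. The conclusion still fails, but now the property fails for every nonzero absolute ideal contained in $Q$. A decomposition $R_R\cong R_R\oplus Y$ gives $x,y$ with $yx=1$ and $(1-xy)R\cong Y$. Therefore
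\begin{equation}\label{eq:no}
R_R\cong R_R\oplus Y\quad\text{implies}\quad Y=YQ.
\end{equation}
Let $P$ be the annihilator of an isosimple right ideal, and put $H=H(P)\ne0$.

\emph{Case 1: $H\not\subseteq Q$.} Then $P\subseteq Q$, so Proposition~\ref{prop:absorb} applies to $P$. Some noetherian right ideal of $R/P$ is not contained in $Q/P$, so part (b) gives a nonzero map $U\to R/Q$. Hence $U\neq UQ$, and part (a) contradicts \eqref{eq:no}.

\emph{Case 2: $H\subseteq Q$.} There are $x,y\in R$ with
\[
z=1-yx\in H\qquad\text{and}\qquad f=1-xy\notin Q.
\]
These conditions persist if $x$ or $y$ is changed by an element of $H$. If $H\subseteq P$, then $z^2=0$, and replacing $y$ by $(1+z)y$ gives a contradiction. So $H\not\subseteq P$. Let $U$ be as in Lemma~\ref{lem:U}(a). We can arrange that there are $m\geq0$ and $v_1,\dots,v_m\in U$ such that $R\oplus U^m\cong R$ and
\begin{equation}\label{eq:inj}
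xw\in P,\ v_1w=\dots=v_mw=0\quad\Longrightarrow\quad w\in P.
\end{equation}
Indeed, if $R/P$ is right noetherian, we take $m=0$ and change $x$ by Lemma~\ref{lem:prime}(c). Otherwise we use Proposition~\ref{prop:absorb}(a) and Lemma~\ref{lem:prime}(b), noting that the right annihilator of $x+P$ lies in the noetherian right ideal $(zR+P)/P$.

Define $\theta\colon R\to R\oplus U^m$ by $\theta(w)=(xw,v_1w,\dots,v_mw)$. Suppose $\theta(w)=(fp,0)$ with $p\in P$. Then $w\in P$ by \eqref{eq:inj}. Since $yf=zy$, we get
\[
w=zw+yxw=zw+zyp\in HP=0.
\]
So $\theta$ is injective and its image meets $fP\oplus0$ trivially. By Lemma~\ref{lem:SB}(b), $R\cong R\oplus fP$. Now \eqref{eq:no} gives $fP\subseteq Q$, whence $P\subseteq Q$.

Again by Lemma~\ref{lem:SB}(b), every submodule of $R\oplus U^m\cong R$ containing $\theta(R)$ is cyclic. So the cokernel of $\theta$ is noetherian, and hence so is $R/xR$. If $xw=fw'$, then $w=zw+zyw'\in zR$. Thus $fR\cap xR\subseteq xzR$ is noetherian, and therefore $fR$ is noetherian. Since $P\subseteq Q$, Proposition~\ref{prop:absorb}(b) applies and gives $f\in H+P\subseteq Q$, a contradiction.
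\end{proof}

\begin{theorem}\label{thm:e}
There is an idempotent $e\in R$ with the properties in Theorem~\textup{\ref{thm:main}(2)}, and $R/ReR$ is right isoartinian.
\end{theorem}
\begin{proof}
Let $\mathcal U$ be the class of isosimple modules $U$ with $R\cong R\oplus U$. They are projective, so there are no nonzero maps between non-isomorphic members of $\mathcal U$, by Lemma~\ref{lem:isosimple}(c). If $\mathcal U$ had pairwise non-isomorphic members $U_1,U_2,\dots$, then $R$ would contain $\bigoplus_{i\geq1} U_i$, and the submodules $\bigoplus_{i\ge n}U_i$ would be pairwise non-isomorphic. So $\mathcal U$ has a finite set of representatives $U_1,\dots,U_t$. Then $R\cong R\oplus U_1\oplus\dots\oplus U_t$, and there is an idempotent $e$ with $eR\cong U_1\oplus\dots\oplus U_t$. The ring $eRe\cong\prod_i\End(U_i)$ is a product of principal right ideal domains.

We claim that every module $Y$ with $R\cong R\oplus Y$ is a finite direct sum of members of $\mathcal U$. By Lemma~\ref{lem:SB}(b), $R\cong R\oplus Y'$ for each $Y'\subseteq Y$. So all submodules of $Y$ are cyclic and projective. If $Y\ne0$, let $U\subseteq Y$ be isosimple; then $U\in\mathcal U$. The module $Y^{(\mathbb N)}$ embeds in $R$, so $Y^{(\mathbb N)}\cong Y^{(\mathbb N)}\oplus U$ by Lemma~\ref{lem:SB}(b). Hence there is a nonzero map $Y\to U$. Its image is isomorphic to $U$, so $Y\cong U\oplus Y'$. The claim follows by induction on the Goldie dimension of $Y$.

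Let $Q$ be prime. If $R/Q$ is not right noetherian, apply the claim to $Y=(1-xy)R$, with $x,y$ from Proposition~\ref{prop:lift}. Since $Y\ne YQ$, some $U_i\neq U_iQ$, and so $e\notin Q$. Conversely, if $e\notin Q$, then $R/Q\cong R/Q\oplus eR/eQ$ with $eR/eQ\neq0$, so $R/Q$ is not right noetherian.

Finally, put $I=ReR$. For a right ideal $A\supseteq I$ we have $AI=I$. So the isomorphism class of $A$ determines that of $A/I$, and $R/I$ is right isoartinian.
\end{proof}

\section{The minimal prime ideals}\label{sec:min}

In this section and the next, \emph{$R$ is a nonzero right isoartinian ring such that $R/P$ is right noetherian for every prime ideal $P$}, and $N$ is the prime radical of $R$.

We use the torsion theory at a prime ideal $P$, as in Lambek and Michler~\cite{LM}. A module is \emph{$P$-torsion} if it has no nonzero homomorphism to the injective hull of $(R/P)_R$. This class is closed under submodules, factor modules, extensions and sums. Hence every module has a largest $P$-torsion submodule, and it is absolute. A module annihilated by an ideal not contained in $P$ is $P$-torsion. An $R/P$-module is $P$-torsion if and only if it is torsion in the usual sense.

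\begin{definition}
A submodule $A'$ of $A$ is \emph{$P$-dense} if $A/A'$ is $P$-torsion. The module $A$ is \emph{$P$-admissible} if every nonzero factor module of $A$ has a nonzero submodule that is $P$-torsion or annihilated by $P$.
\end{definition}

If $P$ is a minimal prime, every module is $P$-admissible, by Lemma~\ref{lem:sub}(a).

\begin{lemma}\label{lem:dense}
Let $A$ be isoartinian and $P$-admissible, and let $A'\cong A$ be a submodule that is not $P$-dense. Then there are a proper absolute submodule $Z$ of $A$ and a module $U\ne0$ such that $UP=0$ and $A/Z\cong A/Z\oplus U$.
\end{lemma}
\begin{proof}
Let $Z$ be maximal among the absolute submodules for which $(Z+A')/A'$ is $P$-torsion. Then $Z\ne A$. Put $C=A/Z$, and let $C'$ be the image of $A'$ in $C$. By Lemma~\ref{lem:absolute}(a), $C$ is isoartinian and $C'\cong C$. By maximality, $L/(L\cap C')$ is not $P$-torsion for any nonzero absolute submodule $L$ of $C$.

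In particular $C$ has no nonzero $P$-torsion submodule, so $L=\ell_C(P)$ is nonzero. The $R/P$-module $L/(L\cap C')$ is not torsion, so $L\cap C'$ is not essential in $L$. Choose $0\neq U\subseteq L$ with $U\cap C'=0$. Then $C\cong C\oplus U$ by Lemma~\ref{lem:SB}(b).
\end{proof}

\begin{proposition}\label{prop:finite}
$R$ has only finitely many minimal prime ideals.
\end{proposition}
\begin{proof}
First, a cyclic module $C$ cannot satisfy $C\cong C\oplus U$ with $U\ne0$. For otherwise $U$ has a simple factor module, with annihilator $Q$ say, and the noetherian module $C/CQ$ is isomorphic to $C/CQ\oplus U/UQ$ with $U/UQ\neq0$.

Suppose that $P_1,P_2,\dots$ are distinct minimal primes. Let $B_i$ be isominimal among the right ideals not contained in $P_i$; it is cyclic. For $j\ne i$ we have $B_iP_j\not\subseteq P_i$, so $B_iP_j\cong B_i$. By Lemma~\ref{lem:dense} and the first paragraph, $B_i/B_iP_j$ is $P_j$-torsion. Hence $\Hom(B_i,R/P_j)=0$ for $j\neq i$.

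Put $X_n=\sum_{i\ge n}B_i$. Then $\Hom(X_n,R/P_j)\ne0$ if and only if $j\ge n$. So the terms of the chain $X_1\supseteq X_2\supseteq\cdots$ are pairwise non-isomorphic, a contradiction.
\end{proof}

\begin{proposition}\label{prop:top}
$R/N$ is a finite direct product of matrix rings over principal right ideal domains, and all its right ideals are principal.
\end{proposition}
\begin{proof}
Let $P_1,\dots,P_m$ be the minimal primes. The ring $\bar R=R/N$ is a subdirect product of the rings $R/P_j$, so it is right noetherian. Let $gR$ be isominimal in $\{gR:g\in\C(N)\}$. Let $D/N$ be an essential right ideal of $\bar R$, and pick $c\in D\cap\C(N)$. Then $gcR\subseteq gD\subseteq gR$ and $gcR\cong gR$, so $gD$ is cyclic by Lemma~\ref{lem:SB}(b). Hence $D/N\cong gD/gN$ is cyclic. Its generator is regular, so $D/N\cong\bar R$. Every right ideal of $\bar R$ is a direct summand of an essential one, and so is principal.

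By Lemma~\ref{lem:U}(b), $R/P_j$ has an isosimple right ideal $W_j$. By Lemma~\ref{lem:prime}(a), every nonzero right ideal of $R/P_j$ contains a copy of $W_j$. The ideal $\bigcap_{i\ne j}P_i/N$ embeds in $R/P_j$, and the direct sum of these $m$ ideals is essential in $\bar R$. So $\bar R$ has an essential right ideal isomorphic to $\bigoplus_jW_j^{n_j}$, with all $n_j\geq1$. Therefore $\bar R\cong\bigoplus_jW_j^{n_j}$. The $W_j$ are thus projective $\bar R$-modules, with distinct annihilators, and Lemma~\ref{lem:isosimple}(c) finishes the proof.
\end{proof}

\section{Nilpotence of the prime radical}\label{sec:nil}

We keep the hypotheses of Section~\ref{sec:min}. The first three lemmas show that the chain condition on right ideals restricts the \emph{left} module $N/N^2$: it has a finite series whose factors are divisible modules over prime factor rings.

\begin{lemma}\label{lem:g}
Let $J$ be $N$ or a prime ideal, and let $\emptyset\ne\M\subseteq\C(J)$. There is $g\in\M$ such that
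\[
gJ=gcJ+gJ^2\qquad\text{for every $c\in R$ with $gc\in\M$.}
\]
\end{lemma}
\begin{proof}
Let $gR$ be isominimal in $\{gR:g\in\M\}$. Suppose $gc\in\M$, and put $G=gcR+gJ$. Then $G\cong gR$ by Lemma~\ref{lem:SB}(b), so $G/GJ\cong gR/gJ\cong R/J$. Also $G/gJ\cong R/J$, because $gc\in\C(J)$. Since $R/J$ is noetherian, the natural surjection $G/GJ\to G/gJ$ is injective. Hence $gJ=GJ=gcJ+gJ^2$.
\end{proof}

\begin{lemma}\label{lem:dcc}
If $D_1\supseteq D_2\supseteq\cdots$ are right ideals containing $N$, then the chain $D_1N\supseteq D_2N\supseteq\cdots$ is eventually constant.
\end{lemma}
\begin{proof}
We may assume that all $D_i/N$ have the same Goldie dimension. Write $D_1=aR+N$ by Proposition~\ref{prop:top}, and put $D_i'=\{w\in R:aw\in D_i\}$. Then $D_i'/N$ is essential in $R/N$, and $D_iN=aD_i'N+N^2$. So we may assume that every $D_i/N$ is essential.

Let $\M$ be the set of elements $c$ with $cR+N=D_i$ for some $i$. Then $\emptyset\neq\M\subseteq\C(N)$. Take $g$ from Lemma~\ref{lem:g}, say $gR+N=D_k$. For $i\ge k$ we can write $D_i=gcR+N$. Then $gc\in\M$, and $D_iN=gcN+N^2=gN+N^2$.
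\end{proof}

\begin{lemma}\label{lem:filtration}
Suppose $N\ne0$. There are a chain of ideals $N=N_0\supseteq N_1\supseteq\cdots$, an integer $s\ge1$ with $N_{ks}=N^{k+1}$ for all $k\geq0$, and a sequence of primes $P_1,P_2,\dots$ taking only finitely many values, such that
\[
\ell_X(N_i)/\ell_X(N_{i-1})\quad\text{is a torsion-free $R/P_i$-module}
\]
for every module $X$ and every $i\ge1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sub}(b), $N\ne N^2$. Put $J_0=R$. Suppose that an ideal $J_{i-1}\supseteq N$ has been defined and that $Y=N_{i-1}=J_{i-1}N$ is not $N^2$. As $R/N$ is right noetherian, there is an ideal $P_i\supseteq N$ maximal subject to $P_iY+N^2\ne Y$. It is prime: if $J,J'$ are ideals properly containing $P_i$, then $JJ'Y+N^2=JY+N^2=Y$. Put
\[
J_i=P_iJ_{i-1}+N,\qquad N_i=J_iN=P_iY+N^2.
\]
By Lemma~\ref{lem:dcc} the process stops, with $N_s=N^2$ for some $s\geq1$.

For a fixed $i\le s$, let $\mathcal D$ be the set of right ideals $D\supseteq P_i$ with $D/P_i$ essential in $R/P_i$. It is closed under finite intersections, and $DY+N^2=(DJ_{i-1}+N)N$. So by Lemma~\ref{lem:dcc} there is $D_0\in\mathcal D$ with $D_0Y\subseteq DY+N^2$ for all $D\in\mathcal D$. For $w\in R$, taking $D=\{u:wu\in D_0\}$ gives $wD_0Y\subseteq D_0Y+N^2$. Hence $D_0Y+N^2=RD_0Y+N^2$, and this is $Y$ because the ideal $RD_0$ properly contains $P_i$. We have proved that
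\begin{equation}\label{eq:div}
P_iN_{i-1}\subseteq N_i\qquad\text{and}\qquad DN_{i-1}+N_i=N_{i-1}\quad(D\in\mathcal D).
\end{equation}

Put $N_{ks+i}=N_iN^k$ and $P_{ks+i}=P_i$ for $1\le i\le s$ and $k\geq0$. Then \eqref{eq:div} holds for all indices. Let $x\in\ell_X(N_i)$. The first relation gives $xP_i\subseteq\ell_X(N_{i-1})$. If $xD\subseteq\ell_X(N_{i-1})$ with $D/P_i$ essential, the second gives $xN_{i-1}=0$.
\end{proof}

Call a module \emph{bounded} if it is annihilated by a power of $N$. An extension of bounded modules is bounded. The next result is the main step in the proof of nilpotence.

\begin{proposition}\label{prop:divisible}
Every unbounded isoartinian module has a nonzero submodule $Y$ with $YN=Y$.
\end{proposition}
\begin{proof}
Call a module \emph{extremal} if it is isoartinian, unbounded, and isomorphic to each of its unbounded submodules. Let $Z$ be a proper absolute submodule of an extremal module $B$. Then $Z$ is bounded, since there is no isomorphism $Z\to B$. Moreover $B/Z$ is extremal, by Lemma~\ref{lem:absolute}(a).

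By Lemma~\ref{lem:SB}(a), the given module contains an extremal module $B$. With the notation of Lemma~\ref{lem:filtration}, put $B_i=\ell_B(N_i)$. The absolute submodule $\bigcup_iB_i$ is unbounded by Lemma~\ref{lem:sub}(b), so it equals $B$. Let $\mathcal T$ be the set of primes $P$ such that $P=P_i$ and $B_i\ne B_{i-1}$ for infinitely many $i$. This set is finite and nonempty. Choose $n$ such that $P_i\in\mathcal T$ whenever $i>n$ and $B_i\neq B_{i-1}$, and put $A=B/B_n$. Then $A$ is extremal.

It suffices to prove that $AN=AN^2$. Indeed, then $BN\subseteq BN^2+B_n$, and if $B_nN^k=0$ we can take $Y=BN^{k+1}$.

Let $P$ be any minimal member of $\mathcal T$. The module $A$ is the union of a chain whose nonzero factors are annihilated by members of $\mathcal T$. Each of these is either $P$ or not contained in $P$, so $A$ is $P$-admissible. Also, every $P$-dense submodule of $A$ is unbounded. For a bounded submodule lies in some $B_i/B_n$, and $B/B_i$ has a nonzero torsion-free $R/P$-module as a subfactor.

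\emph{Step 1.} Let $C=A/Z$, where $Z$ is a proper absolute submodule. Let $J$ be $N$ or $P$, and put $\M=\C(J)\cap\C(P)$. We claim that if $C'\subseteq C$ and every element of $C/C'$ is annihilated by an element of $\M$, then
\begin{equation}\label{eq:stable}
CJ=C'J+CJ^2.
\end{equation}
Take $g\in\M$ from Lemma~\ref{lem:g}. Since $g\notin P$, the submodule $AgR$ is $P$-dense in $A$, hence unbounded. As $Z$ is bounded, $CgR$ is unbounded, and so $C\cong CgR$. Therefore $C$ is the sum of the images of the homomorphisms $\varphi\colon gR\to C$. Given such a $\varphi$, choose $c\in\M$ with $\varphi(g)c\in C'$. Then
\[
\varphi(gR)J=\varphi(gcJ+gJ^2)\subseteq C'J+CJ^2,
\]
and \eqref{eq:stable} follows.

\emph{Step 2: every unbounded submodule of $A$ is $P$-dense.} Suppose not. By Lemma~\ref{lem:dense} there is a proper absolute submodule $Z$ such that $C=A/Z$ has a nonzero direct summand annihilated by $P$. Put $L=\ell_C(P)$, and choose $C'\supseteq CP$ maximal subject to $C'\cap L\subseteq CP$. Then $(C'+L)/CP$ is essential in $C/CP$, so $C/(C'+L)$ is a torsion $R/P$-module. By Step~1 with $J=P$,
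\[
CP=(C'+L)P+CP^2=C'P.
\]
Hence $\ell_{C'}(P)\subseteq C'P$, and so $C'$ has no nonzero direct summand annihilated by $P$. But $C'$ contains $CN$, so it is unbounded and $C'\cong C$. This is a contradiction.

\emph{Step 3: $AN=AN^2$.} By Step~2, $A/AN$ is $Q$-torsion for every minimal member $Q$ of $\mathcal T$. It is also $Q$-torsion for every minimal prime $Q$ of $R$. Indeed, either $Q$ is a minimal member of $\mathcal T$, or $Q$ contains no member of $\mathcal T$, and in the latter case $A$ itself is $Q$-torsion.

Let $a\in A$. By Proposition~\ref{prop:top}, $\{w\in R:aw\in AN\}=cR+N$ for some $c$. If $Q$ is $P$ or a minimal prime, then $R/(cR+Q)$ is a subfactor of $A/AN$. So it is a torsion $R/Q$-module, and $c\in\C(Q)$. Thus $c\in\C(N)\cap\C(P)$. Now Step~1, with $Z=0$, $J=N$ and $C'=AN$, gives $AN=AN^2$.
\end{proof}

\begin{theorem}\label{thm:nil}
The ideal $N$ is nilpotent.
\end{theorem}
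\begin{proof}
Let $T$ be the sum of all right ideals $Y$ with $YN=Y$. Then $TN=T$. In any right ideal containing $T$, the largest submodule with this property is $T$. So isomorphisms between such right ideals preserve $T$, and the module $R/T$ is isoartinian.

If $A\supseteq T$ is a right ideal with $(A/T)N=A/T$, then $A=AN+T=AN$, so $A=T$. By Proposition~\ref{prop:divisible}, $R/T$ is bounded. Thus for some $k$,
\[
N^k\subseteq T=TN^{k+1}\subseteq N^{k+1},
\]
and $N^k=0$ by Lemma~\ref{lem:sub}(b).
\end{proof}

\section{Rings that are artinian modulo the socle}\label{sec:socle}

We turn to sufficient conditions. The hypotheses of Section~\ref{sec:min} are no longer in force.

\begin{proposition}\label{prop:criterion}
Let $R$ be a semiprime ring with socle $I$, and suppose that $R/I$ is right artinian. Then $R$ is right isoartinian if and only if:
\begin{enumerate}[label=\textup{(\roman*)}]
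\item $R$ has finitely many minimal right ideals up to isomorphism;
\item $F\cong F\oplus U$ whenever $F$ is a finitely generated right ideal and $U$ is a simple module such that $F$ contains a copy of $U^n$ for every $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Minimal right ideals of $R$ are generated by idempotents. So every subfactor of $I$ is semisimple and projective.

Suppose that $R$ is right isoartinian. If (i) failed, the tails of an infinite direct sum of pairwise non-isomorphic minimal right ideals would be pairwise non-isomorphic. In the situation of (ii) there is a chain $F=F_0\supseteq F_1\supseteq\cdots$ with $F_n\cong F_{n+1}\oplus U$ for all $n$. For some $n$ we have $F_n\cong F_n\oplus U$, and $F_n$ is a direct summand of $F$. So $F\cong F\oplus U$.

Conversely, assume (i) and (ii), and let $A_1\supseteq A_2\supseteq\cdots$ be right ideals. We may assume that $A_n+I$ is constant. Since $R/I$ is right noetherian, there is a finitely generated $F_1\subseteq A_1$ with $F_1+I=A_1+I$. Put $F_n=F_1\cap A_n$. The modules $A_1/A_n$ and $A_1/F_1$ are isomorphic to subfactors of $I$, and hence so are $S_n=F_n/F_{n+1}$ and $A_n/F_n$. Therefore
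\[
F_n\cong F_{n+1}\oplus S_n,\qquad A_n\cong F_n\oplus A_n/F_n.
\]
In particular each $F_n$ is finitely generated and each $S_n$ has finite length.

By (i), for large $n$ every simple summand $U$ of $S_n$ occurs in infinitely many $S_m$. Then $F_{n+1}$ contains every $U^k$, and (ii) gives $F_n\cong F_{n+1}$. Also $A_{n+1}/F_{n+1}$ embeds in $A_n/F_n$. So the finitely many cardinals that record the multiplicities of the simple summands of $A_n/F_n$ are non-increasing, hence eventually constant. Thus $A_n\cong A_{n+1}$ for large $n$.
\end{proof}

The following construction extends that of \cite{NY}, with several lattices in place of $K[[X]]$. The use of commensurable lattices goes back to Tate~\cite{T}.

\begin{proposition}\label{prop:construct}
Let $K$ and $\Lambda$ be as in Theorem~\textup{\ref{thm:realize}}. There are a $K$-space $V$ and a prime right isoartinian ring $R\subseteq\End_K(V)$ whose socle is the ideal $\F$ of all finite rank operators, such that $R/\F\cong\Lambda$.
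\end{proposition}
\begin{proof}
Put $L=K(X)$. Choose left ideals $\Lambda=\Lambda_0\supset\dots\supset\Lambda_d=0$ such that $E_j=\Lambda/\Lambda_j$ has dimension $j$ over $L$. Choose distinct $\alpha_1,\dots,\alpha_d\in K$, and let $O_j$ be the localization of $K[X]$ at $(X-\alpha_j)$. Let $V_j$ be an $O_j$-lattice in $E_j$, that is, a finitely generated $O_j$-submodule that spans $E_j$ over $L$. Put
\[
V=V_1\oplus\dots\oplus V_d\subseteq E_1\oplus\dots\oplus E_d.
\]
Any two $O_j$-lattices in the same $L$-space are \emph{commensurable}: their intersection has finite $K$-codimension in both.

Let $R$ be the set of $\rho\in\End_K(V)$ that agree with the action of some $\bar\rho\in\Lambda$ on a subspace of finite codimension. The element $\bar\rho$ is unique, since $E_d$ is faithful and such a subspace spans $\bigoplus_j E_j$ over $L$. By commensurability every element of $\Lambda$ arises in this way. So $R$ is a ring, and $\rho\mapsto\bar\rho$ is a homomorphism onto $\Lambda$ with kernel $\F$.

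Since $\F\subseteq R$, the ring $R$ is prime with socle $\F$. Its minimal right ideals are the sets $U_w$ of operators with image in $Kw$, for $0\neq w\in V$, and they are all isomorphic. A right ideal $A$ contains $A\F$, which is the set of finite rank operators with image in $AV$. Therefore
\begin{equation}\label{eq:ideal}
A=\{\rho\in R:\ \bar\rho\in\bar A,\ \rho V\subseteq AV\}.
\end{equation}

It remains to verify Proposition~\ref{prop:criterion}(ii). Let $F$ be a finitely generated right ideal not of finite length, so that $\bar F\ne0$. The space $W=FV$ is commensurable with $W_0=\bigoplus_j(V_j\cap\bar FE_j)$. The dimension of $\bar FE_j=(\bar F+\Lambda_j)/\Lambda_j$ over $L$ grows with $j$ from $0$ to $\dim_L\bar F$, in steps of at most one. Choose $j$ for which it equals $1$. The scalar $\tau=X-\alpha_j$ is a unit in $O_i$ for $i\neq j$. So it acts injectively on $V$, and $\tau W_0$ has codimension one in $W_0$.

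Choose a subspace $W_1\subseteq W\cap W_0$ of finite codimension with $\tau W_1\subseteq W$. Comparing codimensions with those in $W_0$ gives
\[
\dim_KW/\tau W_1=\dim_KW/W_1+1.
\]
So $\tau|_{W_1}$ extends to an injective map $\sigma\colon W\to W$ with $W=\sigma W\oplus Kw$ for some $w\ne0$. Extend $\sigma$ to $V$ by letting it act as $\tau$ on a complement of $W$. Then $\sigma\in R$ and $\bar\sigma=\tau$. The right ideal $A=\sigma F\oplus U_w$ has $\bar A=\bar F$ and $AV=W$, so $A=F$ by \eqref{eq:ideal}. Since $\sigma$ is injective on $W$, we have $\sigma F\cong F$. Hence $F\cong F\oplus U_w$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (2) is Theorem~\ref{thm:e}. By the same theorem, $R/ReR$ is right isoartinian and all its prime factor rings are right noetherian. So (3) follows from Proposition~\ref{prop:top} and Theorem~\ref{thm:nil}.

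For (1), write $eR=U_1\oplus\dots\oplus U_t$ with the $U_i$ isosimple, and let $N$ be the prime radical of $R$. Each $r(U_i)$ is prime, so $ReRN=0$. Also $N^n\subseteq M^n\subseteq ReR$ for some $n$. Hence $N^{n+1}=0$. A prime ideal that does not contain $e$ contains some $r(U_i)$, because $eR\,r(U_1)\cdots r(U_t)=0$. A prime ideal that contains $e$ contains one of the primes minimal over $ReR$, and these are finite in number by Proposition~\ref{prop:finite}. So $R$ has finitely many minimal primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Let $P$ be a minimal prime and $A\neq0$ a right ideal of $R/P$. By Lemmas~\ref{lem:U}(b) and~\ref{lem:prime}(a), there are $a\in A$ and $v\in R/P$ such that $va$ is not nilpotent. Then $av\in A$ is not nilpotent either. So every nil right ideal of $R$ lies in the prime radical, which is nilpotent. The same holds for nil left ideals, since $Ra$ is nil if and only if $aR$ is. The Jacobson radical of a left or right perfect ring is nil.

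(b) If $M_R$ is finitely generated, then so is every power of $M$, and each $M^k/M^{k+1}$ is noetherian. For large $n$ we have $M^n=ReR$. This is then a finitely generated sum of images of the noetherian module $eR$, so it is noetherian. Hence $R_R$ is noetherian. The converse is trivial.

(c) The primes containing $e$ correspond to primes of the right noetherian ring $R/M$. A prime $P$ with $e\notin P$ equals $\{w\in R:eRwRe\subseteq ePe\}$, so it is determined by the ideal $ePe$ of the right noetherian ring $eRe$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Finitely generated right ideals of $R$ are generated by idempotents. So (c) implies (a) by Proposition~\ref{prop:criterion}.

Assume (a). Uniform right ideals of a regular ring are minimal, so $ReR\subseteq\soc(R)$. The regular ring $R/ReR$ is semiprime, so $M=ReR$. Thus $R/ReR$ is regular and right noetherian, hence semisimple artinian. Proposition~\ref{prop:criterion} now gives (c).

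The left and right socles of $R$ coincide. For idempotents $f$ and $g$, the module $gR$ is simple if and only if $Rg$ is, and $fR$ contains a copy of $(gR)^n$ if and only if it has one as a direct summand. The duality $\Hom(-,R)$ between finitely generated projective right and left modules therefore shows that (c) is left-right symmetric. So (b) is equivalent to (c).

Finally, every finitely generated projective module is isomorphic to a finite direct sum of principal right ideals \cite[Chapter~2]{G}. So the last condition in (c) extends to all finitely generated projective modules $F$. In this form (c) is Morita invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Take the ring $R$ of Proposition~\ref{prop:construct}. Its socle is essential, so its isosimple right ideals are the $U_w$, and $R\cong R\oplus U_w$. Thus the idempotent $e$ constructed in Theorem~\ref{thm:e} has rank one. Hence $eRe\cong K$, $ReR=\F$ and $R/ReR\cong\Lambda$.
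\end{proof}

\begin{remark}
For the ring of \cite{NY}, the idempotent $e$ has rank one, $M=ReR$ is the ideal of finite rank operators, and $R/M\cong K((X))$. Taking $\Lambda=K(X)[\varepsilon]/(\varepsilon^n)$ in Theorem~\ref{thm:realize} gives prime rings in which $M/ReR$ has index of nilpotence $n$. For commutative rings $e=0$, and Theorem~\ref{thm:main} reduces to the commutative result quoted in the introduction. Having the shape described in Theorem~\ref{thm:main} does not by itself make a ring isoartinian. For instance, $\mathbb Z[\varepsilon]/(\varepsilon^2)$ is a principal ideal domain modulo a nilpotent ideal, but it is not isoartinian \cite{ZYQ}.
\end{remark}

\end{document}
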